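\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{definition}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[proposition]
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\sS}{\mathbf{S}}
\newcommand{\Q}{\mathbf{Q}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Bl}{\mathrm{Bl}}

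\title{The special quadratic birational transformations\\ of a projective space onto a smooth quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Staglian\`o proved that a special quadro-quadric birational transformation of $\PP^n$ onto a smooth quadric has a hyperplane section of a Severi variety as its base locus. We remove the hypothesis on the degree of the inverse. Apart from these maps and the inverse of a stereographic projection, only one type occurs: the quadro-quartic transformation of $\PP^8$ whose base locus is a linear section of the spinor tenfold. We also show that, for a factorial hypersurface as target, a nondegenerate base locus can be secant defective only when the map is quadro-quadric and the target is a quadric.
\end{abstract}

\section*{Introduction}

Let $\varphi:\PP^n\dashrightarrow\sS\subset\PP^{n+1}$, $n\geq3$, be a birational map onto a complex hypersurface of degree $\Delta\geq2$. It is \emph{of type $(2,d)$} if it is defined by quadrics without common factor and $d$ is the least degree of forms defining $\varphi^{-1}$. It is \emph{special} if its base scheme $\B$ is smooth and connected. We write $r=\dim\B$, and $\delta=2r+1-\dim\Sec(\B)$ for the secant defect.

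\subsection*{Earlier work}
Ein and Shepherd-Barron \cite{ESB} identified the base loci of special Cremona transformations of type $(2,2)$ with the four Severi varieties. The first main theorem of Staglian\`o's thesis \cite{thesis}, published in \cite{St12}, is the analogue for a smooth quadric: in type $(2,2)$, the base locus is a hyperplane section of a Severi variety. Li \cite{Li} extended this to all smooth hypersurfaces, again in type $(2,2)$. Fu and Hwang \cite{FH} settled type $(2,1)$ for smooth targets of Picard number one. Alzati and Sierra \cite{AS} allowed any $d$ when the target is a prime Fano homogeneous variety, but their classification leaves out projective spaces and quadrics.

For $d\geq3$, the thesis classifies the maps onto factorial hypersurfaces with $r\leq3$ (existence was completed in \cite{St16}). In higher dimension it derives congruences from Russo's Divisibility Theorem \cite{Russo}. These leave infinitely many numerical possibilities, even for a smooth quadric. Among them are $(n,r,\delta)=(2d,d-1,0)$ for every $d\geq5$, and five cases with $d=3$ and $16\leq n\leq41$.

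\subsection*{The results}

\begin{mainthm}\label{thm: A}
Let $\varphi$ be a special birational transformation of type $(2,d)$ onto a smooth hypersurface $\sS$ of degree at least $2$. Then $\sS$ is a quadric and one of the following holds:
\begin{enumerate}[(i)]
\item $d=1$ and $\B$ is a quadric of codimension $2$;
\item $d=2$ and $\B$ is a hyperplane section of a Severi variety;
\item $d=4$, $n=8$ and $\B$ is a three-dimensional linear section of the spinor variety $S^{10}\subset\PP^{15}$.
\end{enumerate}
All three cases occur.
\end{mainthm}

The three examples are known; what is new is that there are no others. Part of the argument also works for the singular targets considered in the thesis.

\begin{mainthm}\label{thm: B}
Let $\varphi$ be special of type $(2,d)$, $d\geq2$, onto a factorial hypersurface as in Assumption \ref{ass: general}. If $\delta>0$, in particular if $n$ is odd, then $d=\Delta=2$.
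\end{mainthm}

We do not classify the maps with $\delta=0$ onto singular hypersurfaces, where further examples exist \cite{thesis,St16}.

Theorem \ref{thm: B} follows from one Chern class computation. Comparing invariants on the two sides of the graph of $\varphi$ is a method going back to \cite{CK,ESB}.

Most of the paper concerns the case $\delta=0$ of Theorem \ref{thm: A}. There the theory of quadratic entry loci gives no bound on $r$, and $\B$ is not known beforehand to be Fano or to have Picard number one. We use the observation that $\N_{\B,\PP^n}(-2)$ is then a \emph{maximal} isotropic subbundle of a trivial orthogonal bundle. This bounds the degree of the second fundamental form of $\B$, and so forces $\B$ to be covered by lines when $r>3$. It also restricts the fibrations that these lines can generate.

\subsection*{Organization of the paper}
Section \ref{sec: notation} states the known results that we use, and Section \ref{sec: numerical} proves Theorem \ref{thm: B}. Sections \ref{sec: properties} and \ref{sec: lines} show that $r\in\{1,3,5\}$ when $\delta=0$ and the target is a smooth quadric. Section \ref{sec: five} excludes $r=5$, and Section \ref{sec: summary} completes the classification.

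\section{Notation and general results}\label{sec: notation}

\begin{assumption}\label{ass: general}
The map $\varphi:\PP^n\dashrightarrow\sS\subset\PP^{n+1}$, $n\geq3$, is special of type $(2,d)$ with $d\geq2$. The hypersurface $\sS$ is factorial of degree $\Delta\geq2$, and its singular locus differs from the support of the base locus $\B'$ of $\varphi^{-1}$.
\end{assumption}

The conditions on the singularities hold when $\sS$ is smooth. We keep this assumption until Section \ref{sec: summary}.

Let $\pi:X=\Bl_\B\PP^n\to\PP^n$ be the blow-up, $E$ its exceptional divisor, and $\pi':X\to\sS$ the induced morphism. Put $E'=\pi'^{-1}(\B')$. The hyperplane classes of $\PP^n$ and $\sS$, and their pull-backs, are denoted by $H$ and $H'$. We abbreviate $K=K_\B$ and $\N=\N_{\B,\PP^n}$.

\begin{fact}[{\cite[\S\S4.1, 5.1]{thesis}, \cite{St12}}]\label{fact: basic}\hspace{1pt}
\begin{enumerate}[(a)]
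\item $H'\sim2H-E$ and $H\sim dH'-E'$. The divisor $E'$ is prime and $\pi(E')=\Sec(\B)$ is a hypersurface.
\item $\pi'$ is an isomorphism over $\sS\setminus\B'$. Near a general point of $\B'$ it is the blow-up of a smooth variety along a smooth subvariety of codimension $\delta+2$.
\item $n=2r+2-\delta$ and $r=d(\delta+1)+\Delta-3$.
\item $\B$ is nondegenerate, $h^0(\I_\B(2))=n+2$, and $H^j(\I_\B(t))=0$ for $j,t\geq1$.
\item If $\delta>0$, then $-K\sim\frac{r+\delta}{2}H$.
\end{enumerate}
\end{fact}

The next formula results from \cite[Lemma 15.4]{Fulton} and Grothendieck--Riemann--Roch.

\begin{fact}\label{fact: blowup}
Let $p:\widetilde M\to M$ be the blow-up of a smooth variety along a smooth centre with normal bundle $N$, and let $j:D\hookrightarrow\widetilde M$ be the exceptional divisor. Then
\[
\ch(\T_{\widetilde M})=p^*\ch(\T_M)-j_*\Big(\big(\ch(N)-e^{D}\big)\frac{1-e^{-D}}{D}\Big).
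\]
In particular $\ch_2(\T_{\widetilde M})=p^*\ch_2(\T_M)-j_*c_1(N)+\frac12(\mathrm{rank}\,N+1)D^2$.
\end{fact}

A \emph{covering family} is an irreducible component of the Hilbert scheme of lines in $\B$ whose members cover $\B$. Let $\L_b$ be the Hilbert scheme of lines in $\B$ through a general point $b$. Each of these lines belongs to a covering family.

\begin{fact}\label{fact: lines}\hspace{1pt}
\begin{enumerate}[(a)]
\item $\L_b$ is smooth, of dimension $-K\cdot\ell-2$ at $[\ell]$. As $\B$ is cut out by quadrics, $\L_b\subset\PP(T_b\B)=\PP^{r-1}$ is the base scheme of the second fundamental form \cite[\S1.2]{thesis}.
\item Suppose $\ch_2(\T_\B)=\kappa H^2+\kappa'HK$. On a component of $\L_b$ whose lines satisfy $-K\cdot\ell=i$, one has
\[
c_1(\L_b)\equiv\Big(\kappa-\kappa'i+\frac{i-2}{2}\Big)\eta,
\]
where $\eta$ is the hyperplane class of $\PP^{r-1}$ \cite[\S1]{AC}.
\item Given finitely many covering families, there is a proper morphism from a dense open subset of $\B$ whose fibres are the classes of points joined by chains of their lines. The numerical classes of curves on such a fibre are spanned by those lines \cite[IV.4.16, IV.3.13.3]{Kollar}.
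\end{enumerate}
\end{fact}

\section{Numerical restrictions}\label{sec: numerical}

\begin{proof}[Proof of Theorem \ref{thm: B}]
Put $i=(r+\delta)/2$, so that $c_1(\N)=(n+1-i)H$. By Fact \ref{fact: blowup},
\[
2\,\ch_2(\T_X)=(n+1)H^2-2(n+1-i)HE+(n-r+1)E^2 .
\]
Since $\B'$ has codimension $\delta+2\geq3$ in $\sS$, a general linear surface section of $\sS$ misses $\B'$ and lifts isomorphically to $X$. On this surface we have $H=dH'$, $E=(2d-1)H'$ and $2\,\ch_2(\T_X)=(n+2-\Delta^2)H'^2$. Hence
\[
(n+1)d^2-2(n+1-i)d(2d-1)+(n-r+1)(2d-1)^2=n+2-\Delta^2 .
\]
Substituting $n=2r+2-\delta$ gives
\[
-(d+1)(r-d\delta)+3(d-1)^2-4+\Delta^2=0 .
\]
As $r-d\delta=d+\Delta-3$, this becomes
\[
\Delta^2-(d+1)\Delta+2(d-1)^2=0 .
\]
The discriminant $(d+1)^2-8(d-1)^2$ is negative for $d\geq3$. For $d=2$ the roots are $1$ and $2$. So $d=\Delta=2$.
\end{proof}

From now on we write $\PP^n=\PP(V)$ and $\PP^{n+1}=\PP(W)$, and we lift $\varphi$ to a quadratic map $F:V\to W$. Its polarization is
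\[
x\times v=F(x+v)-F(x)-F(v)=dF_x(v).
\]

\begin{lemma}\label{lem: degree two}
If $\sS$ is smooth, then $\Delta=2$.
\end{lemma}

\begin{proof}
For $\mu\in W^*$, let $P(\mu)$ be the discriminant of the quadratic form $\mu\circ F$ on $V$. It is a form of degree $n+1$ in $\mu$.

Let $x\in V$ be general and let $\mu$ define the tangent hyperplane of $\sS$ at $F(x)$. Then $x$ lies in the kernel of $\mu\circ F$. The form induced on $V/\langle x\rangle$ is the second fundamental form of $\sS$, which is nondegenerate because $\sS$ is smooth and nonlinear. Thus $\mu\circ F$ has corank one. It follows that $P(\mu)=0$ and that $dP_\mu$ is a nonzero multiple of evaluation at $F(x)$.

So $P$ is a nonzero form vanishing on the dual hypersurface of $\sS$. The latter has degree $\Delta(\Delta-1)^n$, and $\Delta(\Delta-1)^n\leq n+1$ forces $\Delta=2$.
\end{proof}

\section{Properties of the base locus when $\delta=0$}\label{sec: properties}

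In Sections \ref{sec: properties}--\ref{sec: five} we add the following.

\begin{assumption}\label{ass: quadric}
$\sS=\Q$ is a smooth quadric and $\delta=0$. Thus $r=d-1$, $n=2r+2$ and $\dim W=2r+4$.
\end{assumption}

Let $\langle\ ,\ \rangle$ be the nondegenerate symmetric form on $W$ defining $\Q$. A line not contained in $\B$ meets $\B$ in length at most two. If it contains two distinct points $b,b'\in\B$, it is contracted to $[b\times b']$. Since $\pi(E')=\Sec(\B)$, the strict transform of a general secant line is a general fibre of $E'\to\B'$.

As $F$ defines the smooth scheme $\B$, its differential embeds
\[
\U:=\N(-2)\hookrightarrow W\otimes\O_\B
\]
as a subbundle of rank $r+2$, with fibre $U_b=b\times V$. We have $E=\PP(\U)$, and $\pi'$ identifies the fibre of $E$ over $b$ with $P_b=\PP(U_b)\simeq\PP^{r+1}$.

\begin{proposition}\label{prop: isotropic}\hspace{1pt}
\begin{enumerate}[(a)]
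\item There is an exact sequence
\begin{equation}\label{eq: isotropic}
0\to\U\to W\otimes\O_\B\to\U^*\to0 .
\end{equation}
\item $r$ is odd, so $d$ is even.
\item $-K\cdot\ell$ is odd for every line $\ell\subset\B$.
\item Put $u_j=\ch_j(\U^*)$. Then $u_1=H-K$, the classes $u_2,u_4,\dots$ vanish, and
\begin{equation}\label{eq: ch}
\ch(\T_\B)=(2r+3)e^H-1-e^{2H}(r+2-u_1-u_3-\cdots).
\end{equation}
In particular $\ch_2(\T_\B)=-(r+\frac12)H^2-2HK$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The coefficient of $t^2$ in $\langle F(b+tv),F(b+tv)\rangle=0$ is $\langle b\times v,b\times v\rangle$. So $U_b$ is isotropic. Its dimension is half that of $W$, whence $W/U_b\simeq U_b^*$.

(b) Take $b,b'$ general and put $w=b\times b'\in U_b\cap U_{b'}$. By isotropy, $U_b+U_{b'}\subseteq w^\perp$. Near $[w]$ the map $\pi'$ is a smooth blow-up, so the images of $d\pi'$ along the fibre span $T_{[w]}\Q$. This says that the spaces $x\times V$, for $x\in\langle b,b'\rangle$, span $w^\perp$. Hence $U_b+U_{b'}=w^\perp$ and $\dim(U_b\cap U_{b'})=1$.

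As $\B$ is connected, $U_b$ and $U_{b'}$ lie in the same family of maximal isotropic subspaces. Therefore $1\equiv r+2\pmod2$.

(c) Adjunction gives $c_1(\U^*)=H-K$. This class is divisible by two, because the Pl\"ucker class on a family of maximal isotropic subspaces is twice the spinor class.

(d) The vanishing follows from \eqref{eq: isotropic}. The normal bundle sequence then gives \eqref{eq: ch}.
\end{proof}

\begin{proposition}\label{prop: proportional}
If $K\equiv-iH$ for an integer $i$, then $r\leq3$.
\end{proposition}

\begin{proof}
The fibres of $\pi'$ of dimension at least two fill a proper closed subset of $E'$, so they lie over a set of dimension at most $n-4$. Moreover $-K_X\sim H+dH'$ is $\pi'$-ample. By Ando's theorem on contractions with one-dimensional fibres (\cite{Ando}, \cite[\S4]{AW}), away from that set $\pi'$ is the blow-up of a smooth subvariety of codimension two.

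Hence, for a general three-dimensional linear section $Q_3\subset\Q$, the threefold $X_3=\pi'^{-1}(Q_3)$ is the blow-up of $Q_3$ along a smooth curve $C$. Put
\[
k=\deg C>0,\qquad m=\deg\N_{C,Q_3},\qquad s=2dk-m .
\]
All products below are taken on $X_3$, where we write $x=H$ and $y=H'$. We have $y^2E'=0$, $yE'^2=-k$, $E'^3=-m$ and $x=dy-E'$. Therefore
\begin{gather*}
xyE'=k,\qquad x^2E'=s,\\
y^3=2,\qquad xy^2=2d,\qquad x^2y=2d^2-k,\qquad x^3=2d^3-dk-s .
\end{gather*}
A fibre $f$ of $E'\to C$ satisfies $fx=1$, $fy=0$ and $fE'=-1$.

Put $t=i+1$, so that $u_1\equiv tH$. Apply Fact \ref{fact: blowup} first to $\pi$, using $u_2=0$, and then to $\pi'$. This gives two expressions for $\ch(\T_X)|_{X_3}$:
\begin{align*}
&(2d+1)e^x-2+e^E-(d+1-tx)(e^{2x}-e^y),\\
&(2d+2)e^y-2-e^{2y}+e^{E'}-2(1-e^{-E'})-mf\big(1-\tfrac12E'\big).
\end{align*}
Here $E=2x-y$. Comparing degrees two and three, we get
\begin{align}
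(\tfrac12-d)x^2-2xy+(\tfrac d2+1)y^2+txE&=(d-1)y^2+\tfrac32E'^2-mf,\label{eq: two}\\
(\tfrac16-d)x^3-2x^2y+xy^2+\tfrac d6y^3+txE(x+\tfrac y2)&=\tfrac{2d}3-2-\tfrac m3.\label{eq: three}
\end{align}
Multiplying \eqref{eq: two} by $E'$ gives $(d-2t)s=(d-2-t)k$, or equivalently
\begin{equation}\label{eq: first}
(d-2t)(2s-k)=(d-4)k .
\end{equation}
Subtracting $(x+\frac y2)$ times \eqref{eq: two} from \eqref{eq: three} eliminates $t$ and gives
\[
\tfrac13d^3-\tfrac32d^2+\tfrac{11}6d-1+\tfrac13s-\tfrac16dk+\tfrac14k
=-2d^2+\tfrac53d-1+\tfrac56s-\tfrac16dk+\tfrac34k,
\]
that is,
\begin{equation}\label{eq: second}
s+k=\tfrac13\,d(d+1)(2d+1).
\end{equation}

Suppose $d>4$. Since $x$ is nef and $E\neq E'$, we have $2s-k=xEE'\geq0$. By \eqref{eq: first} the even integer $d-2t$ is positive, hence at least $2$. Thus $2s-k\leq\frac12(d-4)k$. Also $k\leq2d^2$, because $x^2y\geq0$. It follows that
\[
s+k\leq\tfrac14(d+2)k\leq\tfrac12d^2(d+2)<\tfrac13\,d(d+1)(2d+1),
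\]
which contradicts \eqref{eq: second}.
\end{proof}

\section{Lines through a general point of the base locus}\label{sec: lines}

\subsection{An upper bound}

\begin{proposition}\label{prop: few lines}
If $r\geq5$, then the lines of every covering family satisfy $-K\cdot\ell=3$. Consequently $\L_b$ is empty or a smooth curve, possibly disconnected, with $c_1(\L_b)\equiv(6-r)\eta$.
\end{proposition}

\begin{proof}
The integer $i=-K\cdot\ell$ is odd and at least $2$. Suppose $i\geq5$, and let $\Phi$ be a general fibre of the fibration attached to the family by Fact \ref{fact: lines}(c). It is smooth and projective with trivial normal bundle, and $K_\Phi\equiv-iH$. So $\Phi$ is a Fano variety of dimension $p\geq i-1\geq4$. By Proposition \ref{prop: proportional}, $\Phi\neq\B$.

All cohomology in this proof is taken on $\Phi$. Kodaira vanishing gives $H^j(\O(-a))=0$ for $j\leq3$ and $a>0$. As $-K_\Phi-4H$ is ample, Akizuki--Nakano vanishing gives
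\[
H^3(\T_\Phi(-4))=H^3\big(\Omega_\Phi^{p-1}(-K_\Phi-4H)\big)=0 .
\]
The normal bundle of $\Phi$ is trivial, so $H^3(\T_\B(-4))=0$ too. The Euler sequence gives $H^2(\T_{\PP^n}(-4))=0$, and therefore $H^2(\N(-4))=0$.

Twisted by $\O(-2)$, the sequence \eqref{eq: isotropic} reads
\[
0\to\N(-4)\to W\otimes\O(-2)\to\N^*\to0 .
\]
Hence $H^1(\N^*)=0$. Since $H^0(\Omega_{\PP^n})=0$, the conormal sequence yields $H^0(\Phi,\Omega_\B|_\Phi)=0$. This is absurd, because $\Omega_\B|_\Phi$ contains the conormal bundle $\O_\Phi^{r-p}$.

So $i=3$. The last assertion follows from Fact \ref{fact: lines}(a),(b) and Proposition \ref{prop: isotropic}(d).
\end{proof}

\subsection{The degree of the second fundamental form}

Let $b\in\B$ be general. Each vector $v$ tangent at $b$ to the affine cone over $\B$ is tangent to an arc
\[
b(t)=b+tv+t^2v_2+t^3v_3+\cdots
\]
in that cone. Expanding $F(b(t))=0$ gives
\begin{equation}\label{eq: arc}
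b\times v=0,\qquad F(v)+b\times v_2=0,\qquad v\times v_2+b\times v_3=0 .
\end{equation}
Identify the normal space at $b$ with $U_b$. The projection of $\B$ from its tangent space at $b$ and the second fundamental form then become
\[
\tau:\B\dashrightarrow P_b,\quad b'\mapsto[b\times b'],\qquad\qquad
II:\PP^{r-1}\dashrightarrow P_b,\quad v\mapsto[F(v)].
\]
The second map is the restriction of the first to the exceptional divisor of $\Bl_b\B$. If $II$ is generically finite, let $\nu$ be the product of its degree and the degree of its image. Otherwise put $\nu=0$.

\begin{proposition}\label{prop: nu}
If $r\geq3$, then $\nu\leq\frac12(r^2-r+2)$.
\end{proposition}

\begin{proof}
Let $Y\subset P_b$ be the closure of the image of $\tau$. The bound on $\deg Y$ in the next claim is due to Mella and Russo; see \cite[\S5.5]{thesis}.

\begin{claim}\label{claim: Y}
$\tau$ is birational onto $Y$, and $Y$ is a hypersurface of degree at most $r+1$. As sets, $Y=E'\cap P_b$.
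\end{claim}

\begin{proof}[Proof of the Claim]
For general $b'$, the fibre of $\pi'$ over $[b\times b']$ is the secant line through $b$ and $b'$, and this line determines $b'$. So $\tau$ is birational onto $Y$. The intersection $E'\cap P_b$ is a hypersurface of degree $d=r+1$ containing $Y$. It remains to exclude other components.

Each point $[w]\in E'\cap P_b$ lies on a limit of general fibres of $E'\to\B'$. This limit has degree one for the ample class $H+H'$. So it is an irreducible curve, contracted by $\pi'$ and lying over a line $\ell\ni b$.

If $\ell\not\subset\B$, then $\ell$ is a secant line through $b$ or is tangent to $\B$ at $b$. In both cases $[w]\in Y$.

If $\ell\subset\B$, then $w\in H^0(\U|_\ell)$. Put $i=-K\cdot\ell$. Both $\U^*$ and $\U(1)$ are globally generated, so $\U|_\ell\simeq\O(-1)^{i+1}\oplus\O^{r+1-i}$. Such lines through $b$ depend on $i-2$ parameters. The corresponding points $[w]$ therefore form a set of dimension at most $r-2$, which contains no component of $E'\cap P_b$.
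\end{proof}

The normal bundle of $P_b$ in $\Q$ is $\Omega_{P_b}(2)$. The differential of $\pi'|_E$ thus induces a map of bundles of ranks $r$ and $r+1$,
\[
\omega:T_b\B\otimes\O_{P_b}\to\Omega_{P_b}(2).
\]
Let $Z$ be the scheme defined by its maximal minors.

\begin{claim}\label{claim: Z}
A general plane $\Pi\subset P_b$ meets $Z$ in a finite scheme of length $\frac12(r^2-r+2)$.
\end{claim}

\begin{proof}[Proof of the Claim]
The support of $Z$ is the set of points of $P_b$ where $\pi'|_E$ is not an immersion. It lies in $E'\cap P_b=Y$. At a general point $[b\times b']$ of $Y$, the kernel of $d\pi'$ is the tangent line to the fibre of $\pi'$. That fibre has intersection number two with $E$ and meets it over both $b$ and $b'$, so it is transversal to $E$. Hence $Z$ has codimension at least two.

By Porteous' formula, the length of $Z\cap\Pi$ is $c_2(\Omega_{P_b}(2))$. This is the coefficient of $t^2$ in $(1+t)^{r+2}/(1+2t)$, namely $\frac12(r^2-r+2)$.
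\end{proof}

We may assume that $II$ is generically finite, of degree $e$. Its image $G\subset Y$ then has codimension two in $P_b$, and $\Pi$ meets $G$ in $\deg G$ general points.

The section $\omega(v)$ vanishes at $II(v)$. Indeed, $b(t)\times v_2\in U_{b(t)}$ has value $-F(v)$ at $t=0$, and by \eqref{eq: arc} its derivative $v\times v_2$ lies in $U_b$. So $G\subseteq Z$, and Claim \ref{claim: Z} settles the case $e=1$.

If $e=2$, two independent vectors lie in the kernel of $\omega$ at a general point of $G$. The maximal minors vanish there to order two, so $Z\cap\Pi$ has length at least $3$ at each point of $G\cap\Pi$. Claim \ref{claim: Z} again suffices.

Finally let $e\geq3$. The birational map from $\Bl_b\B$ to the normalization of $Y$ does not contract the exceptional divisor. By Zariski's Main Theorem, it is an open immersion on an open set meeting that divisor. Hence $Y$ has at least $e$ branches along $G$. The genus formula for the irreducible plane curve $Y\cap\Pi$, of degree at most $r+1$, gives
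\[
\nu=e\deg G\leq\binom e2\deg G\leq\binom r2 .\qedhere
\]
\end{proof}

\subsection{The bound on the dimension}

\begin{proposition}\label{prop: at most five}
If $r\geq5$, then $\B$ is covered by lines and $r=5$.
\end{proposition}

\begin{proof}
If $\L_b$ were empty, then $\nu=2^{r-1}$, contrary to Proposition \ref{prop: nu}. By Proposition \ref{prop: few lines}, $\L_b$ is therefore a smooth curve, of degree $l>0$ say, with $\deg c_1(\L_b)=(6-r)l$.

Let $\PP^m\subseteq\PP^{r-1}$, with $m\in\{r-1,r-2\}$, be a linear space containing $\L_b$. The quadrics of $II$ cut out $\L_b$ in $\PP^m$. So $2\eta-\varepsilon$ is nef on $\Bl_{\L_b}\PP^m$, where $\varepsilon$ is the exceptional divisor. We have
\[
(2\eta-\varepsilon)^m=2^m-2ml+\deg\N_{\L_b,\PP^m}=2^m-(m+5-r)l .
\]
For $m=r-1$ this says $\nu=2^{r-1}-4l$.

Suppose $r\geq7$. If $\L_b$ lies in a hyperplane, the case $m=r-2$ gives $3l\leq2^{r-2}$. As $r$ is odd, even $3l\leq2^{r-2}-2$. Then
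\[
\nu\geq\tfrac13(2^{r-1}+8)>\tfrac12(r^2-r+2),
\]
against Proposition \ref{prop: nu}; for $r=7$ the last two terms are $24$ and $22$.

So $\L_b$ spans $\PP(T_b\B)$. Consider the fibration attached to all covering families together. Its fibre through $b$ is smooth and contains every line through $b$, hence equals $\B$. Since $K+3H$ has degree zero on all these lines, $K\equiv-3H$. This contradicts Proposition \ref{prop: proportional}.
\end{proof}

\section{Case $(r,n)=(5,12)$}\label{sec: five}

\begin{proposition}\label{prop: not five}
Under Assumption \ref{ass: quadric}, $r\neq5$.
\end{proposition}

\begin{proof}
Suppose $r=5$, so that $n=12$ and $d=6$. Put $A=K+3H$, and
\[
\lambda=H^5,\qquad\alpha=AH^4,\qquad\beta=A^2H^3 .
\]

\begin{claim}\label{claim: nef}
$A$ is nef, $A^3\equiv0$, and $\chi(aH+cA)=0$ for $a\in\{-1,-2\}$ and all integers $c$.
\end{claim}

\begin{proof}[Proof of the Claim]
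If $A$ is not nef, the Cone Theorem gives a rational curve $C$ with $3H\cdot C<-K\cdot C\leq6$. It is a line, and $-K\cdot C=5$ by Proposition \ref{prop: isotropic}(c). It moves in a family of dimension at least $-K\cdot C+r-3=7$. A variety of dimension at most four contains at most a six-dimensional family of lines. So this family covers $\B$, contrary to Proposition \ref{prop: few lines}.

Thus $A$ is nef. By the Base Point Free Theorem it is the pull-back of an ample divisor under a morphism $g:\B\to T$ with connected fibres. The fibre $\Phi$ through a general point $b$ contains the lines of $\L_b\neq\emptyset$, and $K_\Phi\equiv-3H$. By the Kobayashi--Ochiai theorem, $\dim\Phi\geq2$, with equality only if $\Phi$ is a plane. In that case $\L_b$ would be a line, whereas $c_1(\L_b)\equiv\eta$. So $\dim T\leq2$ and $A^3\equiv0$.

For $a\in\{-1,-2\}$ we have $g_*\O(a)=0$. The higher direct images vanish by relative Kodaira vanishing, since $aH-K$ is $g$-ample. The last assertion follows.
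\end{proof}

By \eqref{eq: ch}, the Chern characters of $\T_\B$ satisfy
\[
\ch_2=\tfrac12H^2-2HA,\qquad \ch_4=\tfrac{29}{24}H^4-\tfrac43H^3A+2Hu_3 .
\]
Put $\gamma=\frac1{288}\ch_2^2+\frac1{120}\ch_4$, so that
\begin{equation}\label{eq: gamma}
120\,\gamma=\tfrac{21}{16}H^4-\tfrac{13}6H^3A+\tfrac53H^2A^2+2Hu_3 .
\end{equation}
Write $D=aH+cA-\frac12K=sH+zA$, where $s=a+\frac32$ and $z=c-\frac12$. Riemann--Roch reads
\begin{align*}
\chi(aH+cA)&=\tfrac1{120}D^5-\tfrac1{72}D^3\ch_2+D\gamma\\
&=\frac{\lambda s^5+5\alpha s^4z+10\beta s^3z^2}{120}\\
&\qquad-\frac{(\lambda-4\alpha)s^3+3(\alpha-4\beta)s^2z+3\beta sz^2}{144}+sH\gamma+zA\gamma .
\end{align*}
By Claim \ref{claim: nef} this vanishes for $s=\frac12$ and all $z$. Therefore
\begin{equation}\label{eq: gamma values}
H\gamma=\frac{7\lambda-40\alpha}{5760},\qquad A\gamma=\frac{\alpha-8\beta}{384}.
\end{equation}

\begin{claim}\label{claim: numbers}
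$(\lambda,\alpha,\beta)=(28,22,8)$.
\end{claim}

\begin{proof}[Proof of the Claim]
By Fact \ref{fact: basic}(d), $\chi(H)=13$ and $\chi(2H)=91-14=77$. Put $\chi_0=\chi(\O_\B)$. Taking $c=0$ and $a=0,1,2$ above, we obtain
\[
2\lambda-\beta=48\chi_0,\qquad34\lambda-16\alpha+3\beta=624,\qquad98\lambda-44\alpha+9\beta=1848 .
\]
So $\lambda=22+6\chi_0$, $\alpha=\lambda-6$ and $\beta=44-36\chi_0$. Since $A$ is nef, $\beta\geq0$, whence $\chi_0\leq1$. If $\chi_0\leq0$, then $\beta>\lambda>\alpha\geq0$, contradicting the Hodge index inequality $\alpha^2\geq\lambda\beta$. Thus $\chi_0=1$.
\end{proof}

Now \eqref{eq: gamma} and \eqref{eq: gamma values} give $2H^2u_3=-\frac{50}3$ and $2HAu_3=-\frac{74}3$. We have $u_1=4H-A$, and the vanishing of $u_2$ and $u_4$ gives
\[
c_2(\U^*)=\tfrac12u_1^2,\qquad c_3(\U^*)=\tfrac16u_1^3+2u_3,\qquad c_4(\U^*)=\tfrac1{24}u_1^4+2u_1u_3 .
\]
The numbers $H^{5-j}u_1^j$ for $j=0,\dots,4$ are $28,\,90,\,280,\,832,\,2304$. Hence the numbers $e_j=H^{5-j}c_j(\U^*)$ are
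\[
(e_0,\dots,e_4)=(28,\,90,\,140,\,122,\,54).
\]

By \eqref{eq: isotropic}, the Segre classes of $\U$ are the Chern classes of $\U^*$. So $e_j=E\cdot H^{5-j}H'^{\,6+j}$ on $X$. Let $p_k=H^{12-k}H'^{\,k}$ be the projective degrees of $\varphi$. Then $p_6=2^6$, since $\B$ has codimension $7$, and $E\sim2H-H'$ gives $p_{7+j}=2p_{6+j}-e_j$. We find
\[
(p_7,\dots,p_{11})=(100,\,110,\,80,\,38,\,22).
\]
But $p_{11}=(dH'-E')H'^{\,11}=2d=12$, a contradiction.
\end{proof}

\section{Summary results}\label{sec: summary}

\begin{proof}[Proof of Theorem \ref{thm: A}]
If $d=1$, then $\sS$ is a quadric and $\B$ is a quadric of codimension two \cite[\S4.1]{thesis}.

Let $d\geq2$. By Lemma \ref{lem: degree two}, $\sS$ is a quadric. If $\delta>0$, then $d=2$ by Theorem \ref{thm: B}. If $\delta=0$, then Propositions \ref{prop: isotropic}(b), \ref{prop: at most five} and \ref{prop: not five} give $r\in\{1,3\}$. So either $d=2$ or $(d,n,r)=(4,8,3)$.

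For $d=2$, Staglian\`o's theorem (\cite[\S5.4]{thesis}, \cite{St12}) says that $\B$ is a hyperplane section of a Severi variety.

For $(d,n,r)=(4,8,3)$, his classification of three-dimensional base loci \cite[\S5.5]{thesis} leaves two possibilities. Either $\B$ is a linear section of $S^{10}$, or it is a scroll in lines of degree $11$ over the Hirzebruch surface $\mathbb F_1$. The fibres $\ell$ of the scroll satisfy $-K\cdot\ell=2$, so Proposition \ref{prop: isotropic}(c) excludes it.

Existence is known \cite[\S\S4.1, 5.3]{thesis}. Case (i) is the inverse of a stereographic projection. Case (ii) is the restriction of a special quadro-quadric Cremona transformation to a general hyperplane. Case (iii) is the restriction to a general $\PP^8\subset\PP^{15}$ of the map given by the ten quadrics through $S^{10}$.
\end{proof}

The classification is displayed in Table \ref{tab: all}.

\begin{table}[htbp]
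\centering
\begin{tabular}{|c|c|c|c|l|}
\hline
$d$&$n$&$r$&$\deg\B$&Structure of $\B$\\
\hline\hline
$1$&$\geq3$&$n-2$&$2$&Quadric in a hyperplane\\
\hline
$2$&$4$&$1$&$4$&Hyperplane section of $\nu_2(\PP^2)\subset\PP^5$\\
$2$&$7$&$3$&$6$&Hyperplane section of $\PP^2\times\PP^2\subset\PP^8$\\
$2$&$13$&$7$&$14$&Hyperplane section of $\GG(1,5)\subset\PP^{14}$\\
$2$&$25$&$15$&$78$&Hyperplane section of $E_6\subset\PP^{26}$\\
\hline
$4$&$8$&$3$&$12$&Linear section of $S^{10}\subset\PP^{15}$\\
\hline
\end{tabular}
\caption{The special quadratic birational transformations of $\PP^n$ onto a smooth nonlinear hypersurface.}
\label{tab: all}
\end{table}

\end{document}
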